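\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A two-term Weyl law in the Szeg\H{o} limit theorem on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
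Let $P_n$ be the projection onto the first $n$ spectral clusters of a Zoll
manifold of dimension $d\geq2$, and let $b$ be a smooth real function. Lower
order terms in the Szeg\H{o} asymptotics of $\Tr f(P_nbP_n)$ have been known for
smooth $f$. We treat the eigenvalue counting function itself. At every regular
value $t$ of $b$ we obtain the optimal remainder $O(n^{d-1})$. We then find the
second term, provided that the periodic trajectories of a branching billiard on
the level set $\{b=t\}$ have measure zero. This condition holds for generic $b$
and cannot be omitted. These results are the counterparts, for Szeg\H{o}'s
theorem, of the theorems of H\"ormander and of Duistermaat--Guillemin and Ivrii on
Weyl's law.
\end{abstract}

\maketitle

\section{Introduction}

The Szeg\H{o} asymptotics on a Zoll manifold have been refined from one term
\cite{Gu,W} to two \cite{O,GO1,GO2} and then to three \cite{Gi}. These
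refinements concern smooth functions of the eigenvalues. Our aim is to find the
second term in the question with which the subject began: how many eigenvalues of
the truncated operator lie below a given level? The answer,
Theorem~\ref{thm_main}, holds in every dimension $d\geq2$. It involves a dynamical
system which does not appear in the formulas for smooth test functions.

\subsection{Notations and main results}
On the circle, Szeg\H{o}'s first theorem says that the eigenvalues of a large
Hermitian Toeplitz matrix are distributed like the values of its symbol. His
strong limit theorem gives a bounded correction to the logarithm of the
determinant. On a scale of order one the counting function only moves by integer
jumps, and the correction shows up instead in formulas for individual eigenvalues
\cite{DIK,BBGM}. In dimension $d\geq2$ the correction has order $n^{d-1}$, so it
makes sense to look for it in the counting function.

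Let $M$ be a connected Zoll manifold of dimension $d\geq2$. Thus $M$ is closed
and every orbit of the geodesic flow $\Theta^s$ on $S^*M$ has least period
$2\pi$. The orbits form a compact manifold $\G$. Let $\nu$ be the Liouville
measure on $S^*M$ divided by $(2\pi)^d$; we give $\G$ the image of this measure.
Write $\Psi^j$ for the classical pseudodifferential operators (PsDOs) of order $j$
on $M$. By \cite{CdV} there are $\alpha\in\R$ and a self-adjoint
$A_{-1}\in\Psi^{-1}$ commuting with $\Delta$ such that
\[
 A:=\sqrt{-\Delta}-\frac{\alpha}{4}-A_{-1}
\]
has its spectrum in $\N$. Let $\pi_k$ be the projection onto $\ker(A-k)$, and let
$P_n=\pi_1+\dots+\pi_n$. On the round sphere we take for $P_n$ the projection
onto the polynomials of degree less than $n$.

Fix $b\in C^\infty(M;\R)$, and use the same letter for the operator of
multiplication by $b$. Let $T_n$ be the operator $P_nbP_n$ on $\Ran P_n$, and put
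\[
 N_n(t):=\#\{\text{eigenvalues of $T_n$ less than $t$, with multiplicity}\}.
\]
For a function $a$ on $M$, regarded as a function on $S^*M$, set
$\widehat a_k:=\int_0^{2\pi}e^{-iks}\,a\circ\Theta^s\,\frac{ds}{2\pi}$. The strong
Szeg\H{o} theorem of V.~Guillemin and K.~Okikiolu \cite{GO1,GO2} states that, for
$a$ real and sufficiently small in $C^\infty(M)$,
\begin{equation}\label{eq_GO}
 \log\det P_ne^aP_n=\Tr P_na+\frac{n^{d-1}}2\int_{S^*M}\sum_{k=1}^\infty
 k\,\widehat a_k\widehat a_{-k}\,d\nu+o(n^{d-1}).
\end{equation}
Accordingly, for $z\in\C\setminus[\min b,\max b]$ we define the holomorphic
function
\[
 E(z):=\frac12\int_{S^*M}\sum_{k=1}^\infty
 k\,\widehat{(\log(b-z))}_k\,\widehat{(\log(b-z))}_{-k}\,d\nu .
\]
Our first result needs no assumption beyond $db\neq0$ on the level set.

\begin{thm}\label{thm_rem}
Let $I$ be a compact set of regular values of $b$. Then, uniformly for $t\in I$,
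\[
 N_n(t)=\frac{|\{b<t\}|}{|M|}\,\Tr P_n+O(n^{d-1}),\qquad n\to\infty .
\]
Moreover, the limit
\begin{equation}\label{eq_Ups}
 \Upsilon(t):=-\frac1\pi\lim_{\eta\downarrow0}\im E(t+i\eta)
\end{equation}
exists uniformly for $t\in I$.
\end{thm}

Let $t$ be a regular value, and let $\Sigma_t=\{b=t\}$. We write
$(\gamma',\gamma)\in\Rel_t$ if there are $x\in\Sigma_t$ and unit covectors
$\xi,\xi'$ at $x$ such that
\begin{equation}\label{eq_refl}
 (x,\xi)\in\gamma,\qquad(x,\xi')\in\gamma',\qquad
 \xi'=\xi-\sigma\,db(x)\quad\text{for some }\sigma>0 .
\end{equation}
In words, $\gamma$ crosses $\Sigma_t$ at $x$ in the direction of increasing $b$,
and $\gamma'$ is its mirror reflection there. A geodesic may have several such
crossings, so $\Rel_t$ defines a branching billiard. We call $\gamma\in\G$
\emph{$t$-periodic} if $(\gamma,\gamma)\in\Rel_t^k$ for some $k\geq1$. We call the
level $t$ \emph{non-periodic} if the $t$-periodic geodesics form a set of measure
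zero. The following is our main result.

\begin{thm}\label{thm_main}
Let $M$ be a Zoll manifold of dimension $d\geq2$, and let $t$ be a non-periodic
regular value of $b\in C^\infty(M;\R)$. Then
\begin{equation}\label{eq_main}
 N_n(t)=\frac{|\{b<t\}|}{|M|}\,\Tr P_n+n^{d-1}\,\Upsilon(t)+o(n^{d-1}),
 \qquad n\to\infty .
\end{equation}
\end{thm}

The hypothesis is satisfied in the following situations.

\begin{prop}\label{prop_dyn}
(i) Fix $M$ and $t$. Among the functions $b\in C^\infty(M;\R)$ having $t$ as a
regular value, those for which $t$ is non-periodic form a residual set.

(ii) Let $M$ be the round sphere and $t$ a regular value of $b$. Suppose that
$\{b\leq t\}$ or $\{b\geq t\}$ is a convex subset of an open hemisphere, and that
its boundary is real analytic with positive definite second fundamental form. Then
$t$ is non-periodic.
\end{prop}

\begin{rem}\label{rem_sharp}
The remainder in Theorem~\ref{thm_rem} is optimal, and the hypothesis of
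Theorem~\ref{thm_main} cannot be dropped. Let $b$ be an odd function on the round
sphere with $0$ as a regular value. Then $T_n$ interchanges even and odd
polynomials. The dimensions of these two subspaces of $\Ran P_n$ differ by at
least $cn^{d-1}$ for some $c>0$. So the spectrum is symmetric, the kernel has
dimension at least $cn^{d-1}$, and $N_n(0)\leq\frac12\Tr P_n-\frac c2n^{d-1}$. On
the other hand $E(-z)=E(z)$, so $E(i\eta)$ is real and $\Upsilon(0)=0$. Thus
\eqref{eq_main} fails. Here every geodesic transversal to $\Sigma_0$ returns to
itself after reflections at two antipodal points.
\end{rem}

\begin{rem}
A.~Laptev and Yu.~Safarov \cite{LS} bounded $\Tr f(T_n)-\Tr P_nf(b)$ by
$C\|f''\|_\infty n^{d-1}$. The two-term formula for $f''\in L^\infty$ is due to
A.~Laptev, D.~Robert and Yu.~Safarov \cite{LRS}. D.~Gioev \cite{Gi} computed the
third term for analytic $f$ and asked how far the smoothness of $f$ can be lowered
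\cite[Remark~1.4]{Gi}. Applying the bound of \cite{LS} to a smoothed step gives
the remainder $O(n^{d-1/3})$ for $N_n(t)$. We know of no earlier result giving
the sharp remainder or the second term for a general smooth $b$. For elliptic
differential operators the corresponding theorems are those of L.~H\"ormander
\cite{H1}, J.~J.~Duistermaat and V.~Guillemin \cite{DG}, and V.~Ivrii \cite{Iv};
see \cite{SV} for branching billiards in that setting. The papers
\cite{GO2,LS,LRS,Gi} allow a PsDO in place of $b$. We treat only multiplication
operators, and we say nothing about critical values.
\end{rem}

\begin{rem}
We do not construct a parametrix for $e^{isT_n}$, and we do not use combinatorial
identities. We estimate the trace of the resolvent at distance $\eta$ from the
real axis, with a gain that is summable over the dyadic scales
$1/n\leq\eta\leq1$. Summing over scales in this way is in the spirit of
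R.~Seeley \cite{Se}. Eigenfunctions concentrated at the edge of the truncation
are excluded by Lemma~\ref{lem_Put}. That lemma is an approximate version of the
positive commutator used by C.~R.~Putnam \cite{Pu} for Toeplitz operators on the
circle. The other tools are the $T$-matrix of scattering theory and commutator
arguments of Mourre type \cite{Mo}. Proposition~\ref{prop_dyn}(i) is an analog of
a theorem of V.~Petkov and L.~Stojanov \cite{PS}, and part (ii) is the standard
argument for convex analytic billiards \cite{SV}.
\end{rem}

\subsection{A corollary and an explicit formula}
For test functions without jumps the dynamical condition is not needed, and one
integrable derivative is enough.

\begin{cor}\label{cor_ac}
Let $f$ be absolutely continuous, with $f'$ supported in a compact set of regular
values of $b$. Then
\[
 \Tr f(T_n)=\Tr P_nf(b)-n^{d-1}\int f'(t)\Upsilon(t)\,dt+o(n^{d-1}).
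\]
\end{cor}

As an example, let $b=x_{d+1}$ on $\Sph^d\subset\R^{d+1}$.
Proposition~\ref{prop_dyn}(ii) applies for $0<|t|<1$. Along a geodesic we have
$b=r\cos(s-s_0)$. Writing $z=\frac r2(\zeta+\zeta^{-1})$ with $|\zeta|<1$, we find
that the series in $E(z)$ equals $-\log(1-\zeta^2)$. Hence
$\Upsilon(t)=\frac1{2\pi}\int_{r>|t|}\arcsin(t/r)\,d\nu$. For $d=2$ this gives
\[
 N_n(t)=\frac{1+t}2\,n^2+\frac{\sgn t}2\Big(|t|+\sqrt{1-t^2}-1\Big)\,n+o(n),
 \qquad0<|t|<1 .
\]

\subsection{Organization of the article}
In Section~\ref{s_red} we reduce Theorems~\ref{thm_rem} and~\ref{thm_main} and
Corollary~\ref{cor_ac} to two resolvent estimates. Section~\ref{s_T} introduces
the $T$-matrix and bounds it. The first resolvent estimate is proved in
Section~\ref{s_meso}. The second, where the billiard enters, is proved in
Section~\ref{s_micro}. Section~\ref{s_dyn} contains the proof of
Proposition~\ref{prop_dyn}.

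\section{Reduction to two resolvent estimates}\label{s_red}

From now on $m:=n^{d-1}$, $P:=P_n$ and $P':=1-P$. Constants denoted by $C$ do not
depend on $n$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the
operator, trace and Hilbert--Schmidt norms.

\subsection{The two estimates}
Let $\mu_n$ be the counting measure of the eigenvalues of $T_n$. Let $\mu_n^0$ be
the image under $b$ of the measure $P(x,x)\,dx$. These have the same mass, so
\[
 \Xi_n(z):=\int\log(s-z)\,d(\mu_n-\mu_n^0)(s)
\]
is holomorphic outside $[\min b,\max b]$ and vanishes at infinity. For
$1/n\leq\eta\leq1$ put
\[
 \kappa=\kappa(\eta):=\max\Big(\eta,\frac1{n\eta}\Big)\in[n^{-1/2},1].
\]

\begin{prop}\label{prop_meso}
We have $|\Xi_n'(z)|\leq Cm\dist(z,[\min b,\max b])^{-2}$. If $I$ is a compact set
of regular values, then there is $\beta>0$ such that
\begin{equation}\label{eq_meso}
 |\Xi_n'(t+i\eta)|\leq C\,\frac m\eta\,\kappa^\beta,
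 \qquad t\in I,\quad1/n\leq\eta\leq1 .
\end{equation}
\end{prop}

\begin{prop}\label{prop_micro}
If $t$ is a non-periodic regular value, then $\Xi_n'(t+iy/n)=o(n^d)$, uniformly
for $y$ in compact subsets of $(0,\infty)$.
\end{prop}

\subsection{Proof of Theorems \ref{thm_rem} and \ref{thm_main}}
By the first bound in Proposition~\ref{prop_meso}, the functions $\Xi_n/m$ are
locally bounded outside $[\min b,\max b]$. For large real $z$ they converge to
$E(z)$, by \eqref{eq_GO} with $a=\log(1-b/z)$. By Vitali's theorem they converge
to $E$ locally uniformly.

Letting $n\to\infty$ in \eqref{eq_meso} gives $|E'(t+i\eta)|\leq C\eta^{\beta-1}$.
So the limit \eqref{eq_Ups} exists uniformly on $I$. Put
\[
 S_n(t):=N_n(t)-\Tr(P1_{b<t}),\qquad
 S_n^\eta(t):=-\frac1\pi\im\Xi_n(t+i\eta).
\]
We integrate \eqref{eq_meso} in $\eta$ up to a fixed $\eta_0$, let $n\to\infty$,
and then let $\eta_0\to0$. This gives, for every $K\geq1$,
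\begin{equation}\label{eq_smoothed}
 \limsup_{n\to\infty}\ \sup_{t\in I}\big|m^{-1}S_n^{K/n}(t)-\Upsilon(t)\big|
 \leq CK^{-\beta}.
\end{equation}

Let $\vartheta(y)=\frac12+\frac1\pi\arctan y$. Then
$S_n^\eta(t)=\int\vartheta((t-s)/\eta)\,d(\mu_n-\mu_n^0)(s)$, and
\[
 |1_{y>0}-2\vartheta(y)+\vartheta(y/2)|\leq C(1+y^2)^{-1}.
\]
Since $P(x,x)\leq Cn^d$, the measure $\mu_n^0$ has density at most $Cn^d$ near
$I$. Therefore, for $t\in I$ and $0<\eta\leq1$,
\begin{equation}\label{eq_Taub}
\begin{aligned}
 |S_n(t)-2S_n^\eta(t)+S_n^{2\eta}(t)|
 &\leq C\int\frac{\eta^2\,d(\mu_n+\mu_n^0)(s)}{(s-t)^2+\eta^2}\\
 &\leq C\eta\,n^d+C\eta\,|\Xi_n'(t+i\eta)|.
\end{aligned}
\end{equation}
Taking $\eta=1/n$ and using \eqref{eq_meso} and \eqref{eq_smoothed}, we get
$S_n=O(m)$ uniformly on $I$.

Now let $t$ be non-periodic, and take $\eta=\eps/n$. By
Proposition~\ref{prop_micro}, the right-hand side of \eqref{eq_Taub} is at most
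$C\eps m+o(m)$. By the same proposition, $S_n^\eta(t)$ and $S_n^{2\eta}(t)$ differ
from $S_n^{K/n}(t)$ by $o(m)$. Hence
\[
 \limsup_{n\to\infty}|m^{-1}S_n(t)-\Upsilon(t)|\leq C(\eps+K^{-\beta}).
\]
Since $\eps$ and $K$ are arbitrary, $S_n(t)=m\Upsilon(t)+o(m)$.

It remains to evaluate $\Tr(P1_{b<t})$. The functions
$r_n(x):=m^{-1}(P(x,x)-\Tr P/|M|)$ are uniformly bounded by H\"ormander's theorem
\cite{H1}. For $f\in C^\infty(M)$, the expansion of Y.~Colin de Verdi\`ere
\cite{CdV} (see \cite[Lemmas~2.2 and~2.3]{Gi}) reads
\[
 \Tr(\pi_kf)=\Big(k^{d-1}+\frac{(d-1)\alpha}4\,k^{d-2}\Big)\int_{S^*M}f\,d\nu
 +O(k^{d-3}).
\]
Applying it to $f$ minus its mean, we get $\int fr_n\,dx\to0$. By density this
holds for all $f\in L^1(M)$, and in particular for $f=1_{b<t}$. Both theorems
follow. \qed

\subsection{Proof of Corollary \ref{cor_ac}}
We have $\Tr f(T_n)-\Tr Pf(b)=-\int f'S_n\,dt$. Also $S_n^\eta=S_n*p_\eta$, where
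$p_\eta$ is the Poisson kernel. Let $I$ be a compact neighborhood of $\supp f'$
consisting of regular values. Since $S_n=O(m)$ on $I$,
\[
 \Big|\int f'(S_n-S_n^\eta)\,dt\Big|
 \leq Cm\,\|f'-f'*p_\eta\|_{L^1}+C\eta\,\|S_n\|_{L^1}.
\]
The first order Szeg\H{o} theorem \cite{Gu,W} gives $\|S_n\|_{L^1}=o(n^d)$. So for
$\eta=K/n$ the right-hand side is $o(m)$. Now apply \eqref{eq_smoothed} and let
$K\to\infty$. \qed

\section{The decoupled operator and its $T$-matrix}\label{s_T}

\subsection{Standard facts}
Fix a continuous linear quantization $\Op:C^\infty(S^*M)\to\Psi^0$ such that
$\Op(q)$ has principal symbol $q$ and wave front set in $\supp q$, and is
self-adjoint for real $q$. We write $[\![Q]\!]$ for a continuous seminorm on
$\Psi^0$, which may change from line to line. Put
\[
 \Lambda:=1+|A-n|,\qquad\omega:=\Lambda^{-d-2}.
\]

The iterated commutators of $A$ with $Q\in\Psi^0$ belong to $\Psi^0$. Hence
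$\|\pi_kQ\pi_l\|$ decays faster than any power of $|k-l|$. By Schur's test, for
every $s$,
\begin{equation}\label{eq_wt}
 \|\Lambda^sQ\Lambda^{-s}\|+\|\Lambda^sPQP'\Lambda^s\|\leq C_s[\![Q]\!].
\end{equation}
Since $A^{-1}\leq\Lambda/n$, we also have
$\|\Lambda^sQ\Lambda^{-s-1}\|\leq C_s[\![AQ]\!]/n$ for $Q\in\Psi^{-1}$.

We use the microlocal Weyl bound
\[
 (Q\pi_kQ^*)(x,x)\leq Ck^{d-1}\Big(\int_{S_x^*M}|\sigma_0(Q)|^2
 +\frac{[\![Q]\!]^2}k\Big).
\]
It follows by majorizing $\pi_k$ by $\rho(A-k)$, where $\rho\geq0$ and
$\widehat\rho$ has small support, and applying the short time parametrix
\cite[Section~29.1]{H2}. Summing over $k$, we obtain for any bounded function
$\phi$ on $M$
\begin{equation}\label{eq_HS}
 \|\phi\,Q\Lambda^{-d}\|_2^2\leq Cm\int_M|\phi(x)|^2
 \Big(\int_{S_x^*M}|\sigma_0(Q)|^2+\frac{[\![Q]\!]^2}n\Big)\,dx .
\end{equation}

Finally, let
\[
 L:=\frac{-\Delta-(n+\alpha/4)^2}{2n},\qquad D:=i[L,b],\qquad D_0:=i[A,b]\in\Psi^0.
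\]
The principal symbol of $D_0$ on $S^*M$ is $p(x,\xi)=\langle db(x),\xi\rangle$.
The operator $-\Delta-(A+\alpha/4)^2$ is bounded and commutes with $A$. With
\eqref{eq_wt} this gives
\begin{equation}\label{eq_LA}
 \|(L-(A-n))\Lambda^{-2}\|\leq\frac Cn,\qquad
 \|\Lambda^s(D-D_0)\Lambda^{-s-2}\|\leq\frac{C_s}n .
\end{equation}
The Leibniz rule gives the exact identities
\begin{equation}\label{eq_Leib}
\begin{aligned}
 i[L,f(b)]&=f'(b)D-\frac i{2n}f''(b)|db|^2,\\
 e^{isb}Le^{-isb}&=L-s\Big(D-\frac s{2n}|db|^2\Big).
\end{aligned}
\end{equation}

\subsection{Resolvent identities}
Let $W:=PbP'+P'bP$, and let $H:=b-W=PbP+P'bP'$. The operator $H$ commutes with
$P$ and equals $T_n$ on $\Ran P$. For $z=t+i\eta$ with $\eta>0$ put
\[
 g:=(b-z)^{-1},\qquad R:=(H-z)^{-1},\qquad Y:=R-g=gWR,
\]
\[
 w:=\omega^{-1}W\omega^{-1},\qquad G(z):=\omega g\omega,\qquad
 \tau(z):=\omega^{-1}(W+WRW)\omega^{-1}.
\]
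We call $\tau$ the $T$-matrix. By \eqref{eq_wt} the operator
$\Lambda^sW\Lambda^s$ is bounded uniformly in $n$ for every $s$. So $\|w\|\leq C$,
and $\|W\|_1\leq Cm$ by \eqref{eq_HS}. Clearly
\begin{equation}\label{eq_Xi}
 \Xi_n'(z)=-\Tr(PY),\qquad\|Y\|\leq2/\eta .
\end{equation}
The inequality $\|Y\|_1\leq\|g\|\,\|W\|_1\|R\|$ now gives the first bound in
Proposition~\ref{prop_meso}.

The resolvent identity gives $WR=\omega\tau\omega g$ and $RW=g\omega\tau\omega$.
Also $WRP=P'WR$. Consequently
\begin{equation}\label{eq_Y}
 Y=g\omega\,\tau\,\omega g,\qquad YP=g\omega\,P'\tau\,\omega g,
\end{equation}
\begin{equation}\label{eq_tau}
 \tau=w+wG\tau,\qquad\tau(z)-\tau(z_0)=\tau(z)\big(G(z)-G(z_0)\big)\tau(z_0).
\end{equation}

\subsection{A bound for the $T$-matrix}
\begin{lem}\label{lem_Put}
For all $u\in L^2(M)$ and $t\in\R$,
\[
 \|Wu\|^2\leq C\|u\|\,\|(H-t)u\|+Cn^{-1}\|u\|^2 .
\]
Moreover, $\|\tau(t+i\eta)\|\leq C_\eps\eta^{-\eps}$ for $1/n\leq\eta\leq1$ and
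every $\eps>0$.
\end{lem}

\begin{proof}
The operators $b_j:=\sum_k\pi_{k+j}b\pi_k$ are the Fourier coefficients of
$s\mapsto e^{-isA}be^{isA}$. By Egorov's theorem this is a smooth periodic
function with values in $\Psi^0$. So $b_-:=\sum_{j<0}b_j$ belongs to $\Psi^0$, and
$[b_-,b]\in\Psi^{-1}$. Let $J:=b_-\psi(A/n)$, where $\psi$ is smooth, vanishes on
$(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Then
\[
 \|J\|\leq C,\qquad\|[J,b]\|\leq C/n,\qquad P'JP=0,\qquad PJP'=PbP'.
\]

Let $u\in\Ran P$. Put $v:=(b-t)u$ and $f:=Pv=(H-t)u$. Then $Wu=v-f=P'J^*u$, and
$Ju\in\Ran P$. Hence
\[
 \|Wu\|^2=\langle J^*u,v\rangle-\langle J^*u,f\rangle
 =\langle u,[J,b]u\rangle+\langle f,Ju\rangle-\langle J^*u,f\rangle .
\]
This proves the inequality on $\Ran P$. On $\Ran P'$ we interchange $P$ with $P'$
and $J$ with $J^*$. The general case follows by orthogonality.

It follows that $\|WR(t\pm i\eta)\|\leq C\eta^{-1/2}$ for $\eta\geq1/n$. On the
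other hand, $\|\Lambda^sWR\|\leq C_s/\eta$ for every $s$. H\"older's inequality
$\|\omega^{-1}v\|\leq\|v\|^{1-\eps}\|\omega^{-1/\eps}v\|^\eps$ now yields
\[
 \|\omega^{-1}WR(t\pm i\eta)\|\leq C_\eps\eta^{-(1+\eps)/2}.
\]
So $\tau'=\omega^{-1}WR^2W\omega^{-1}$ has norm at most $C_\eps\eta^{-1-\eps}$. We
integrate this from $\eta=1$, where $\tau$ is bounded.
\end{proof}

\section{Contribution of the scales $1/n\leq\eta\leq1$}\label{s_meso}

In this section $z=t+i\eta$, where $t\in I$ and $1/n\leq\eta\leq1$. Since $t$ is a
regular value, $\int_M|g|^2\,dx\leq C/\eta$. So \eqref{eq_HS} gives
\begin{equation}\label{eq_gw}
 \|g\Lambda^{-d}\|_2^2\leq Cm/\eta .
\end{equation}
This bounds $\|G'(z)\|_1=\|\omega g^2\omega\|_1$ by $Cm/\eta$. We first improve
that bound by a power of $\kappa$.

\begin{lem}\label{lem_free}
There is $\beta_0\in(0,\frac14]$ such that
$\|G'(z)\|_1\leq Cm\kappa^{\beta_0}/\eta$. Consequently, for $\eta\leq\eta_0\leq1$,
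\begin{equation}\label{eq_GG}
 \|G(t+i\eta)-G(t+i\eta_0)\|_1\leq Cm\big(\eta_0^{\beta_0}+(n\eta)^{-\beta_0}\big).
\end{equation}
\end{lem}

\begin{proof}
For $0<\delta\leq1$ let
\[
 Q_0:=\Op\Big(\frac{\delta^2}{\delta^2+p^2}\Big),\qquad
 Q_1:=\Op\Big(\frac p{\delta^2+p^2}\Big),\qquad Q_2:=1-Q_0-DQ_1 .
\]
Each seminorm of $Q_0$ and $Q_1$ in $\Psi^0$, and of $1-Q_0-D_0Q_1$ in $\Psi^{-1}$,
is bounded by a power of $1/\delta$. Only finitely many seminorms occur below, so
all of them are $O(\delta^{-N})$ for one $N$. We insert $1=Q_0+DQ_1+Q_2$ into
$\omega g^2\omega$ and estimate the three terms.

For $x$ in a fixed neighborhood of $b^{-1}(I)$ we have $|db|\geq c>0$, and hence
$\int_{S_x^*M}|\sigma_0(Q_0)|^2\leq C\delta$. Outside that neighborhood $g$ is
bounded. By \eqref{eq_HS} and \eqref{eq_gw},
\[
 \|\omega g^2Q_0\omega\|_1\leq\|\omega g\|_2\|gQ_0\omega\|_2
 \leq C\frac m\eta\big(\delta^{1/2}+\delta^{-N}n^{-1/2}+\eta^{1/2}\big).
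\]

By \eqref{eq_LA} we have $\|\Lambda^dQ_2\omega\|\leq C\delta^{-N}/n$. So
$\|\omega g^2Q_2\omega\|_1\leq C\delta^{-N}m/(n\eta)$.

The first identity in \eqref{eq_Leib} gives $g^2D=-i[L,g]-\frac in|db|^2g^3$.
Therefore
\[
\begin{aligned}
 \|\omega g^2DQ_1\omega\|_1
 &\leq\|\omega L\|_2\|gQ_1\omega\|_2+\|\omega g\|_2\|LQ_1\omega\|_2
 +\frac C{n\eta}\|\omega g\|_2\|gQ_1\omega\|_2\\
 &\leq C\delta^{-N}\frac m\eta\Big(\eta^{1/2}+\frac1{n\eta}\Big).
\end{aligned}
\]

Altogether, $\|G'(z)\|_1\leq C(m/\eta)(\delta^{1/2}+\delta^{-N}\kappa^{1/2})$. We
take $\delta=\kappa^{1/(4N)}$. Integration in $\eta$ gives \eqref{eq_GG}.
\end{proof}

Fix $\beta:=\beta_0^2/8$.

\begin{lem}\label{lem_split}
There is an operator $\tau_1$ with $\|\tau_1\|\leq C\kappa^{-\beta}$ such that
$\tau(z)-\tau_1$ has rank $r\leq Cm\kappa^{\beta_0-\beta}$.
\end{lem}

\begin{proof}
Let $z_0:=t+i\kappa$ and $X:=(G(z)-G(z_0))\tau(z_0)$. By Lemma~\ref{lem_Put} and
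\eqref{eq_GG},
\[
 \|\tau(z_0)\|\leq C\kappa^{-\beta},\qquad\|X\|_1\leq Cm\kappa^{\beta_0-\beta}.
\]
Write $X=X_1+X_2$, where $\|X_1\|\leq\frac12$ and $X_2$ has rank at most
$2\|X\|_1$. By \eqref{eq_tau}, $\tau(z)(1-X_1)=\tau(z_0)+\tau(z)X_2$. So we can
take $\tau_1:=\tau(z_0)(1-X_1)^{-1}$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop_meso}]
Let $Y_1:=g\omega P'\tau_1\omega g$. By \eqref{eq_Y}, the operator $YP-Y_1$ has
rank at most $r$. If $F$ is the orthogonal projection onto its range, then
\[
 \Tr(YP)=\Tr Y_1+\Tr(FYP)-\Tr(FY_1).
\]
The first term equals $\Tr(P'\tau_1G'(z))$. By Lemma~\ref{lem_free} it is
$O(m\kappa^{\beta_0-\beta}/\eta)$. The second term is at most $2r/\eta$ in
modulus, so it obeys the same bound. The third is at most
$\|Fg\omega\|_2\|\tau_1\|\,\|\omega g\|_2$ in modulus.

Since $\im G(z)=\eta\,\omega g^*g\omega$, the number $\eta\|Fg\omega\|_2^2$ does
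not exceed the sum of the $r$ largest eigenvalues of $\im G(z)$. We compare $G(z)$
with $G(t+i\eta_1)$, where $\eta_1:=\kappa^{\beta_0/2}$. The latter operator has
norm at most $1/\eta_1$. So by \eqref{eq_GG},
\[
 \eta\,\|Fg\omega\|_2^2\leq\frac r{\eta_1}+Cm\eta_1^{\beta_0}
 \leq Cm\kappa^{\beta_0^2/2}.
\]
Thus the third term is $O(m\kappa^{\beta_0^2/4-\beta}/\eta)=O(m\kappa^\beta/\eta)$.
In view of \eqref{eq_Xi}, this proves \eqref{eq_meso}.
\end{proof}

\section{Contribution of the scale $\eta\sim1/n$}\label{s_micro}

We now prove Proposition~\ref{prop_micro}. Fix the regular value $t$, and let
$z=t+i\eta$ with $\eta=y/n$. All estimates are uniform for $y$ in a fixed compact
subset of $(0,\infty)$, and they are asserted for sufficiently large $n$. As in
\eqref{eq_gw}, $\|g\omega\|_2^2\leq Cnm$. For $K\geq1$ we write $z_K:=t+iK/n$ and
$g_K:=(b-z_K)^{-1}$.

The plan is to approximate $\tau$ by polynomials in $w$ and in a truncation of
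$G$. The operator $w$ does not move geodesics, and $G$ either fixes a geodesic or
reflects it once. So the trace of each monomial comes from periodic trajectories.

\subsection{Removal of the tangent geodesics}
Let $\G_0\subset\G$ be the compact set of geodesics that are tangent to $\Sigma_t$
somewhere. It is the image of a manifold of dimension $2d-3$, and $\dim\G=2d-2$.
So it has measure zero. The natural map $S^*M|_{\Sigma_t}\to\G$ is a local
diffeomorphism where $p\neq0$. Hence the preimage of $\G_0$ in
$S^*M|_{\Sigma_t}$ has measure zero too.

For $a\in C^\infty(\G)$ we replace $\Op(a)$ by its average under conjugation by
$e^{isA}$. It then commutes with $A$ and keeps its other properties. Let $\Pi_r$
be the spectral projection of $A$ for $[n-r,n+r]$. A \emph{cutoff} is an operator
$\chi=\Op(a)\Pi_r$, where $0\leq a\leq1$ and $a=0$ near $\G_0$. It is
self-adjoint, and $\|\chi\|\leq2$ for large $n$.

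\begin{lem}\label{lem_cut}
For every $\theta>0$ there is a cutoff $\chi$ such that
\[
 \|g\omega(1-\chi)\|_2^2\leq\theta nm,\qquad\|G(z)-\chi G(z)\chi\|_1\leq\theta m .
\]
\end{lem}

\begin{proof}
Write $\omega(1-\chi)=\omega(1-\Pi_r)+(1-\Op(a))\omega\Pi_r$. By \eqref{eq_HS},
\[
 \limsup_{n\to\infty}\frac{\|g\omega(1-\chi)\|_2^2}{nm}
 \leq\frac Cr+C\int_{\Sigma_t}\int_{S_x^*M}(1-a)^2 .
\]
This tends to zero as $r\to\infty$ and $a$ increases to $1$ on
$\G\setminus\G_0$. The same is true of $\limsup m^{-1}\|\omega(1-\chi)\|_2^2$.

Next, let $z_0=t+i\eta_0$ and write
\[
 G(z)=G(z_0)+\big(G(z_K)-G(z_0)\big)+(z-z_K)\,\omega g\,g_K\omega .
\]
For any operator $Z$ we have
$\|Z-\chi Z\chi\|_1\leq\|(1-\chi)Z\|_1+2\|Z(1-\chi)\|_1$. Applying this to the
three terms, and using \eqref{eq_GG} for the second one, we bound
$\|G-\chi G\chi\|_1$ by
\[
 \frac{C\sqrt m}{\eta_0}\,\|\omega(1-\chi)\|_2
 +Cm\big(\eta_0^{\beta_0}+K^{-\beta_0}\big)
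 +C\sqrt{\frac{Km}n}\,\|g\omega(1-\chi)\|_2 .
\]
Choose $\eta_0$ and $K$ first, and then $\chi$.
\end{proof}

\begin{lem}\label{lem_bdd}
For every cutoff, $\|\chi G(z)\chi\|\leq C_\chi$ and
$\|g\omega\chi\|^2\leq C_\chi n$.
\end{lem}

\begin{proof}
Write $\Pi=\Pi_r$. Choose $\phi\in C_c^\infty(\R;[0,1])$, equal to $1$ near $t$,
with support so small that $p$ does not vanish on the compact set
\[
 \mathcal Z:=\{(x,\xi)\in S^*M:\ (x,\xi)\in\supp a,\ b(x)\in\supp\phi\}.
\]
There is $c>0$ such that $p-\frac s{2n}|db|^2$ is bounded away from zero on
$\mathcal Z$ for $|s|\leq cn$. Put $U_s(Q):=\Pi e^{-isb}Q\Pi$.

Let $Q$ range over a bounded subset of $\Psi^0$, with $\WF(Q)\subset\mathcal Z$.
By ellipticity and \eqref{eq_LA} there is $Q_1$, also in a bounded set and with
$\WF(Q_1)\subset\mathcal Z$, such that
\[
 Q\Pi=\Big(D-\frac s{2n}|db|^2\Big)Q_1\Pi+O(1/n).
\]
The second identity in \eqref{eq_Leib} then gives
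\[
 U_s(Q)=\frac1s\,\Pi\big(e^{-isb}L-Le^{-isb}\big)Q_1\Pi+O(1/n).
\]
Here $\Pi L=L\Pi$ is bounded, and
$LQ_1\Pi=[A,Q_1]\Pi+Q_1\Pi(A-n)+O(1/n)$. Hence, for $1\leq|s|\leq cn$,
\[
 \|U_s(Q)\|\leq\frac C{|s|}\big(\|U_s(Q_1)\|+\|U_s([A,Q_1])\|\big)+\frac Cn .
\]
The operators $Q_1$ and $[A,Q_1]$ are of the same kind as $Q$. Applying the
inequality twice, we get $\|U_s(Q)\|\leq C(s^{-2}+n^{-1})$. Taking
$Q=\phi(b)^2\Op(a)$, we conclude that
\begin{equation}\label{eq_L1}
 \int_{|s|\leq cn}\|\chi\,\phi(b)^2e^{-isb}\chi\|\,ds\leq C .
\end{equation}

Let $k\geq1_{[-1,1]}$ be a Schwartz function with $\supp\widehat k\subset(-c,c)$.
Fourier inversion and \eqref{eq_L1} give, uniformly in $t'\in\R$,
\begin{equation}\label{eq_restr}
 \|1_{|b-t'|\leq1/n}\,\phi(b)\chi\|^2
 \leq\|\chi\,\phi(b)^2k(n(b-t'))\chi\|\leq C/n .
\end{equation}
Let $\zeta\in C_c^\infty(-c,c)$ equal $1$ near $0$, and split
\[
 g=g_1+g_2,\qquad g_1:=i\int_0^\infty\zeta(s/n)\,e^{-is(b-z)}\,ds .
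\]
The operator $\chi\phi(b)^2g_1\chi$ is bounded by \eqref{eq_L1}. Integration by
parts gives $|g_2|\leq Cn(1+n|b-t|)^{-2}$, so $\chi\phi(b)^2g_2\chi$ is bounded by
\eqref{eq_restr}. The function $(1-\phi(b)^2)g$ is bounded as well. This proves
the first claim, because $\omega$ commutes with $\chi$. The second follows from
$\eta\,\|g\omega\chi\|^2=\|\im\chi G\chi\|$.
\end{proof}

\subsection{Regularization of the $T$-matrix}
\begin{lem}\label{lem_meas}
For every $\rho>0$ there are $C_\rho$ and $\tau_1$ such that
$\|\tau_1\|\leq C_\rho$ and $\tau(z)-\tau_1$ has rank at most $\rho m$.
\end{lem}

\begin{proof}
At $z_K$ we have $\kappa=1/K$ for large $n$. By Lemma~\ref{lem_split},
$\tau(z_K)$ has norm at most $CK^\beta$ modulo an operator of rank
$r\leq CmK^{\beta-\beta_0}$. Let $Z:=R(z_K)W\omega^{-1}$. Then
$\im\tau(z_K)=(K/n)Z^*Z$. So $Z$ has norm at most $C(nK^{\beta-1})^{1/2}$ modulo
rank $2r$. Finally,
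\[
 \tau(z)-\tau(z_K)=Z^*f(H)Z,\qquad f(s):=(z-z_K)\frac{s-\bar z_K}{s-z},
\]
and $|f|\leq CK^2/n$ on $\R$. Hence $\tau(z)$ has norm at most $CK^{1+\beta}$
modulo rank $5r$. Take $K$ large.
\end{proof}

Given a cutoff $\chi$ and $\eps>0$, define
\[
 \widetilde G:=\chi G(z)\chi+i\eps,\qquad
 \widetilde\tau:=w(1-\widetilde Gw)^{-1},\qquad
 \widetilde Y:=g\omega\chi\,\widetilde\tau\,\chi\omega g .
\]
We check that the inverse exists. We have $\im\widetilde G\geq\eps$, and
$\|\widetilde G\|\leq C_1$ by Lemma~\ref{lem_bdd}. For $\mu:=C_1^2/\eps$ it follows
that $\|\widetilde G-i\mu\|^2\leq\mu^2-C_1^2$. The operator
$B:=w(1-i\mu w)^{-1}$ has norm at most $1/\mu$, and
\[
 1-\widetilde Gw=\big(1-(\widetilde G-i\mu)B\big)(1-i\mu w).
\]
Hence $\widetilde\tau$ is well defined, and
\begin{equation}\label{eq_Neu}
 \widetilde\tau=B\sum_{k=0}^\infty\big((\widetilde G-i\mu)B\big)^k .
\end{equation}
The series converges in norm, uniformly in $n$.

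\begin{lem}\label{lem_reg}
For every $\rho>0$ there are $\chi$ and $\eps$ such that
$\|Y-\widetilde Y\|_1\leq C\rho\,nm$, with $C$ independent of $\rho$.
\end{lem}

\begin{proof}
We first show that $\|\widetilde Y\|\leq1/\eta$. Given $f\in L^2(M)$, let
$u:=\chi\omega gf$, $v':=(1-\widetilde Gw)^{-1}u$ and $v:=wv'$. Then
$v'-\widetilde Gv=u$, and $\langle v,v'\rangle$ is real. Since $g$ is normal,
\[
 \eta\,\|g\omega\chi v\|^2\leq|\im\langle v,\widetilde Gv\rangle|
 \leq|\langle v,u\rangle|\leq\|g\omega\chi v\|\,\|f\| .
\]
As $\widetilde Yf=g\omega\chi v$, the bound follows.

Take $\tau_1$ and $C_\rho\geq1$ from Lemma~\ref{lem_meas}. Take $\chi$ from
Lemma~\ref{lem_cut}, with $\theta$ to be chosen. Modulo rank $\rho m$, the operator
$\widetilde G-G$ equals an operator $X$ with $\|X\|\leq\eps+\theta/\rho$. From
$\tau=w+wG\tau$ and $\widetilde\tau=w+\widetilde\tau\widetilde Gw$ we obtain
\[
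 \widetilde\tau=\tau+\widetilde\tau(\widetilde G-G)\tau .
\]
Suppose that $C_\rho\|X\|\leq\frac12$. Then, modulo rank $3\rho m$, the operator
$\widetilde\tau$ equals $\tau_2:=\tau_1(1-X\tau_1)^{-1}$. Also
$\|\tau_2-\tau_1\|\leq2C_\rho^2\|X\|$.

By \eqref{eq_Y}, $Y-\widetilde Y$ equals $g\omega(\tau_1-\chi\tau_2\chi)\omega g$
modulo rank $4\rho m$. The trace norm of the latter operator is at most
\[
 Cnm\big(C_\rho^2(\eps+\theta/\rho)+C_\rho\sqrt\theta\,\big).
\]
This is less than $\rho nm$ if $\eps$ and $\theta$ are small. The $4\rho m$ largest
singular values of $Y-\widetilde Y$ are each at most $3/\eta\leq Cn$. The sum of
the others is at most the trace norm just estimated.
\end{proof}

By \eqref{eq_Xi} and Lemma~\ref{lem_reg}, it now suffices to prove that for fixed
$\chi$ and $\eps$
\begin{equation}\label{eq_goal}
 \Tr(P\widetilde Y)=\Tr\big(\widetilde\tau\cdot\chi\omega gPg\omega\chi\big)=o(nm).
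\end{equation}

\subsection{Propagation along the billiard}
Fix $r'\geq r$, where $r$ is the width of $\chi$. Let
$\mathcal H:=\Ran\Pi_{r'}$, a space of dimension $O(m)$. For real
$a\in C^\infty(\G)$ let $\mathbf a$ be the restriction of $\Op(a)$ to
$\mathcal H$. The map $a\mapsto\mathbf a$ is linear, and it preserves products and
the unit up to $O(1/n)$ in norm.

Let $\Gamma\subset\G\times\G$ be closed. We say that a bounded family $Z=Z_n$ of
operators on $\mathcal H$ is \emph{carried by} $\Gamma$ if
$\|\mathbf a_1Z\mathbf a_2\|\to0$ whenever $\supp a_1\times\supp a_2$ is disjoint
from $\Gamma$.

\begin{lem}\label{lem_calc}
(i) If $Z_1$ and $Z_2$ are carried by $\Gamma_1$ and $\Gamma_2$, then $Z_1Z_2$ is
carried by $\Gamma_1\circ\Gamma_2$.

(ii) If $Z$ is carried by $\Gamma$, and $\{\gamma:(\gamma,\gamma)\in\Gamma\}$ has
measure zero, then $\Tr Z=o(m)$.
\end{lem}

\begin{proof}
(i) Suppose that $\supp a_1\times\supp a_2$ misses $\Gamma_1\circ\Gamma_2$. Then
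the compact sets $\Gamma_1^{-1}(\supp a_1)$ and $\Gamma_2(\supp a_2)$ are disjoint.
Let $e$ vanish near the first and equal $1$ near the second. Insert
$1=\mathbf e+(1-\mathbf e)$ between $Z_1$ and $Z_2$.

(ii) Choose a finite partition $\sum_{j\geq0}a_j^2=1$ such that $\supp a_0$ has
small measure and $\supp a_j\times\supp a_j$ misses $\Gamma$ for $j\geq1$. Then
\[
 \Tr Z=\sum_j\Tr(\mathbf a_jZ\mathbf a_j)+o(m)=\Tr(\mathbf a_0Z\mathbf a_0)+o(m).
\]
By \eqref{eq_HS}, the last trace is at most $Cm\int a_0^2\,d\nu+o(m)$ in modulus.
\end{proof}

Let $\mathrm{Id}$ be the diagonal of $\G\times\G$. The set $\mathrm{Id}\cup\Rel_t$
is closed. So is the subset $\Rel_{t,\delta}$ of $\Rel_t$ defined by requiring
$\sigma\geq\delta$ in \eqref{eq_refl}.

\begin{lem}\label{lem_prop}
The operator $\Pi_{r'}w\Pi_{r'}$ is carried by $\mathrm{Id}$, and $\chi G\chi$ is
carried by $\mathrm{Id}\cup\Rel_t$. If $\psi\in C_c^\infty(-1,1)$, then
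\[
 Z_\psi:=n^{-1}\chi\omega g\,\psi(-\Delta/n^2)\,g\omega\chi
\]
is carried by $\Rel_{t,\delta}$ for some $\delta>0$.
\end{lem}

\begin{proof}
The three families are bounded, by \eqref{eq_wt} and Lemma~\ref{lem_bdd}. The
first is a linear combination of boundedly many blocks $\pi_kb\pi_l$, with bounded
coefficients. These blocks commute with $\Op(a_1)$ up to $O(1/n)$, because
$[b,\Op(a_1)]\in\Psi^{-1}$. This proves the first claim.

For the other two we use the semiclassical calculus with parameter $1/n$
\cite{Z}. Let $\psi_0$ be smooth, equal to $1$ near $1$, and of small support.
Then $\Pi_r=\psi_0(-\Delta/n^2)\Pi_r$. Hence $\mathbf a_1\chi\omega$ is a bounded
operator times a semiclassical PsDO $Q_1$, and $\omega\chi\mathbf a_2$ is a
semiclassical PsDO $Q_2$ times a bounded operator. We may take $\WF(Q_j)$ in an
arbitrarily small neighborhood of the part of $S^*M$ lying over $\supp a_j$.

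Let $\phi$ be smooth, equal to $1$ near $t$, and of small support. Write
\[
 g=(1-\phi(b))g+in\int_0^\infty\phi(b)\,e^{-in\sigma(b-t)}e^{-y\sigma}\,d\sigma .
\]
The first term is a function whose derivatives are bounded uniformly in $n$. It
does not move wave front sets. The factor $e^{-in\sigma b}$ moves $(x,\xi)$ to
$(x,\xi-\sigma\,db(x))$. If $\phi(b)e^{-in\sigma b}$ stands between two compactly
microlocalized PsDOs whose wave front sets are not connected by any of these maps,
then the product is $O(n^{-\infty})$ by non-stationary phase. This is uniform in
$\sigma\geq0$, since $db\neq0$ on $\supp\phi(b)$.

Suppose that $\supp a_1\times\supp a_2$ misses $\mathrm{Id}\cup\Rel_t$. By
compactness, if $\phi$ and $\psi_0$ have small enough supports, then $\WF(Q_1)$
and $\WF(Q_2)$ are disjoint and are not connected in this way. Hence
$Q_1gQ_2=O(n^{-\infty})$, which proves the second claim.

In $Q_1g\psi(-\Delta/n^2)gQ_2$ the covector must start near the unit sphere, enter
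the set $|\xi|^2\in\supp\psi$, and end near the unit sphere. So the terms
containing $(1-\phi(b))g$ are $O(n^{-\infty})$. In the remaining double integral
only total displacements $\sigma_1+\sigma_2\geq\delta$ contribute, where $\delta>0$
depends on $\psi$. The same compactness argument proves the third claim.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop_micro}}
We first replace $P$ in \eqref{eq_goal} by a smooth function of $\Delta$. Let
$\psi\in C_c^\infty(-1,1)$ take values in $[0,1]$ and equal $1$ on $[0,1-\theta]$.
Let $F$ be the spectral projection of $A$ for $[(1-\theta)n,n]$. For large $n$ the
operator $P-\psi(-\Delta/n^2)$ is a contraction which commutes with $F$ and
vanishes on $\ker F$. Moreover $F(x,x)\leq C\theta nm$.

Let $1_K$ be the indicator function of $\{|b-t|\leq K/n\}$. By \eqref{eq_HS} and
Lemma~\ref{lem_bdd},
\[
\begin{aligned}
 \|Fg\omega\chi\|_2^2
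 &\leq2\|(1-1_K)g\omega\chi\|_2^2+2\|F1_K\|_2^2\,\|g\omega\chi\|^2\\
 &\leq Cnm\,(K^{-1}+C_\chi\theta K).
\end{aligned}
\]
The same bound holds with $g^*$ in place of $g$. Since $\widetilde\tau$ is bounded,
replacing $P$ by $\psi(-\Delta/n^2)$ changes the trace in \eqref{eq_goal} by an
arbitrarily small multiple of $nm$, if we take $K$ large and then $\theta$ small.
So it remains to prove that $\Tr(\widetilde\tau Z_\psi)=o(m)$ for fixed $\psi$.

We have $\|Z_\psi\|_1\leq Cm$. We may therefore replace $\widetilde\tau$ by any
operator that is close to it in norm, uniformly in $n$. The operator $B$ is a
uniform limit of polynomials in $w$, and $\|w-\Pi_{r'}w\Pi_{r'}\|\leq C/r'$. By
\eqref{eq_Neu}, we may thus replace $\widetilde\tau$ by a polynomial in
$\Pi_{r'}w\Pi_{r'}$ and $\chi G\chi$, with $r'$ and the polynomial independent of
$n$.

By Lemmas~\ref{lem_calc}(i) and~\ref{lem_prop}, the product of any monomial with
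$Z_\psi$ is carried by $(\mathrm{Id}\cup\Rel_t)^k\circ\Rel_{t,\delta}$ for some
$k$. If $(\gamma,\gamma)$ belongs to this set, then $\gamma$ is $t$-periodic. Such
geodesics have measure zero by hypothesis. By Lemma~\ref{lem_calc}(ii) the trace
is $o(m)$. This proves \eqref{eq_goal}, and with it
Proposition~\ref{prop_micro}. \qed

\section{Proof of Proposition \ref{prop_dyn}}\label{s_dyn}

(i) For $k,j\in\N$ let
$\mathcal P_{k,j}(b):=\{\gamma:(\gamma,\gamma)\in\Rel_{t,1/j}^k\}$. These sets are
compact, increase with $j$, and exhaust the $t$-periodic geodesics. They depend
upper semicontinuously on $b$. So the set of $b$ for which $\mathcal P_{k,j}(b)$
has measure less than $1/j$ is open. The level $t$ is non-periodic for every $b$
in the intersection of these open sets. It suffices to show that each of them is
dense.

Embed $M$ in a Euclidean space. Let $\mathcal F$ be the space of restrictions to
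$M$ of polynomials of degree at most $2k$, with basis $\phi_l$ and coordinates
$s_l$. We claim that for almost every small $f\in\mathcal F$, the geodesics that
return to themselves after $k$ reflections in $\{b+f=t\}$ have measure zero. This
implies the density.

Consider the manifold
\[
 \mathcal X:=\{(f,x,\xi)\in\mathcal F\times S^*M:\ f\text{ small},\ (b+f)(x)=t,\
 \langle d(b+f)(x),\xi\rangle>0\}.
\]
Starting from a point of $\mathcal X$, we reflect, follow the new geodesic to one
of its transversal upward crossings, and repeat. By transversality, the
trajectories with $k$ reflections form countably many smooth branches over open
subsets of $\mathcal X$. On a branch, let $\Phi_i=(x_i,\xi_i)$, $1\leq i\leq k+1$,
be the successive crossings. Let $\xi_i'=\xi_i-\sigma_i\,d(b+f)(x_i)$ be the
reflected covectors, so that $\sigma_i>0$. Let $\ell$ be the total length.

Denote by $\lambda=\xi\,dx$ the canonical one-form. The first variation formula
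gives
\[
 d\ell=\Phi_{k+1}^*\lambda-\Phi_1^*\lambda+\sum_{i=1}^k(\xi_i-\xi_i')\,dx_i .
\]
Differentiating the relations $(b+f)(x_i)=t$, we rewrite this as
\begin{equation}\label{eq_var}
 d\ell=\Phi_{k+1}^*\lambda-\Phi_1^*\lambda
 -\sum_l\Big(\sum_{i=1}^k\sigma_i\phi_l(x_i)\Big)ds_l .
\end{equation}

If the claim is false, then by Fubini's theorem $\Phi_{k+1}=\Phi_1$ on a set of
positive measure in some branch. Pass to a subset of positive measure on which the
index set $\mathcal I:=\{i\leq k:x_i=x_1\}$ is constant, and take a density point
of that subset. At this point $d\Phi_{k+1}=d\Phi_1$, and $dx_i=dx_1$ for
$i\in\mathcal I$. Take the exterior derivative of \eqref{eq_var} there. It follows
that
\[
 v\Big(\sum_{i=1}^k\sigma_i\,\phi(x_i)\Big)=0
\]
for every $\phi\in\mathcal F$ and every tangent vector $v$ along which $f$ is
constant.

Since $d\geq2$, we can choose $v$ with $dx_1(v)\neq0$. Then we choose
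$\phi\in\mathcal F$ which vanishes at $x_1$, vanishes to second order at the points
$x_i\neq x_1$, and satisfies $d\phi(dx_1(v))=1$. We obtain
$\sum_{i\in\mathcal I}\sigma_i=0$, a contradiction.

(ii) Replacing $(b,t)$ by $(-b,-t)$ inverts the relation $\Rel_t$. So we may
assume that $\{b\leq t\}$ is the convex set. A great circle which meets its
interior does so in a single chord. The oriented chords form a connected real
analytic manifold, and $\Rel_t$ is the graph of the billiard map, which is real
analytic.

Fix $k$. If the first chord is almost tangent to the boundary, then the first $k$
chords are all short and the directions of consecutive chords are almost the same.
Such a trajectory cannot close up. Thus the $k$th iterate of the billiard map is
not the identity. By analyticity, its fixed points have measure zero. \qed

\end{document}
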